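# Resonant chiral $p$-wave Fermi superfluid in two dimensions: Double-logarithmic equation of state, contacts and breathing mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by experiments on $p$-wave Feshbach resonances in reduced dimensions, we study a two-dimensional spinless Fermi gas at a chiral $p$-wave resonance at zero temperature. We work at large $L=-\ln(k_FR_p)$, where $k_F$ is the Fermi wavevector and $R_p$ is the effective range. Mean-field and Gaussian pair fluctuation theories give a chemical potential $\mu\simeq A\varepsilon_F/L$, with $A=1$ and $A\simeq0.078$, respectively. We find instead $\mu\simeq3\varepsilon_F/(4L\ln L)$. We solve the renormalization-group equations of the atom-dimer and dimer-dimer couplings in closed form, which sums all powers of $1/\ln L$. Independently, we prove a variational upper bound on the ground-state energy with the same coefficient $3/4$, and this excludes every $A>0$. The solution also gives both contacts and the complete order-$1/L$ shift of the breathing mode. The known shift $\omega_0/(4L)$, with $\omega_0$ the trap frequency, is the first term of this result.

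## I. Introduction

Feshbach resonances make it possible to study Fermi gases whose interactions are as strong as quantum mechanics allows [1]. The $p$-wave case in two dimensions (2D) is of special interest, because the $p_x+ip_y$ superfluid is topological [2,3]. Experiments have measured the $p$-wave contacts in three dimensions [4] and have followed a $p$-wave resonance through a dimensional crossover [5].

On the theoretical side, Zhang and Zhang related the breathing mode of the 2D gas to its two contacts [6]. Hu and Liu [7], building on Ref. [8], treated the superfluid with a separable chiral interaction using mean-field and Gaussian pair fluctuation (GPF) theories. At resonance they found

$$\mu\simeq A\frac{\varepsilon_F}{L},\qquad \delta\omega_B\equiv\omega_B-2\omega_0\simeq\frac{\omega_0}{4L}.\tag{1}$$

Here $A=1$ in mean-field theory, and $A\simeq0.078$ is a fit to the GPF data. Such a large change suggests that neither approximation is controlled.

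Other work points to the role of few-body couplings. Nishida derived their one-loop flow for resonant anyons [9]. Nishida, Moroz and Son did so for two degenerate $p$-wave channels and discovered the super-Efimov effect [10]. Jiang and Zhou found a two-loop instability of the resonant superfluid [11], and Yang, Jiang and Zhou predicted self-bound droplets by integrating the flow numerically [12]. Most recently, Liu and Hu showed that GPF theory needs a three-body coupling in one dimension [13]. To our knowledge, the asymptotic equation of state of the 2D chiral model has not been determined.

In this work we determine it. Let $E_0=N\varepsilon_F/2$ be the ideal-gas energy. For the dilute gas at resonance we obtain

$$\xi\equiv\frac{E}{E_0}=\frac{W(t)}{8L}+O\!\left(\frac{\ln L}{L^2}\right),\qquad t=\ln\frac{L}{s_*},\tag{2}$$

where $s_*$ is a dimensionless three-body parameter and

$$W=\frac{Y'}{Y},\qquad Y(t)=t^6+30t^5+300t^4+1200t^3+1800t^2+720t.\tag{3}$$

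Since $W\to6/t$, the leading behavior is universal:

$$\xi\simeq\frac{\mu}{\varepsilon_F}\simeq\frac{3}{4L\ln L}.\tag{4}$$

The breathing mode is shifted by

$$\delta\omega_B=\frac{\omega_0}{4L}\left[2+W-\frac{6}{tW}\right]+O\!\left(\frac{\omega_0\ln^2L}{L^2}\right).\tag{5}$$

Equations (2)–(5) come from a renormalized perturbation expansion with small parameter $1/L$. We also prove, without that expansion, that Eq. (4) is an asymptotic upper bound on the ground-state energy of the Hamiltonian of Ref. [7]. We do not prove a matching lower bound.

The paper is organized as follows. Section II introduces the model. Section III derives the equation of state and states the bound. Section IV treats the contacts and the breathing mode, and Sec. V discusses the frequency shift at resonance. Section VI concludes. The loop calculation and the proof are given in Appendices A and B.

## II. Model Hamiltonian and two-body scattering

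We set $\hbar=M=1$, so that $k_F^2=4\pi n$ and $\varepsilon_F=2\pi n$ at density $n$. As in Ref. [7], two atoms interact through

$$V_{\mathbf{kk}'}=\lambda\,\Gamma(\mathbf k)\Gamma^*(\mathbf k'),\qquad \Gamma(\mathbf k)=\frac{k_x+ik_y}{k_F}\,\hat\chi(k),\tag{6}$$

where $\hat\chi(k)=[1+(k/k_0)^{2m}]^{-3/2}$, $m$ is a positive integer, and $R_p=e^{3/(4m)}/k_0$.

The function $\hat\chi$ is analytic and integrable in a strip. Its Fourier transform $\chi(r)$ is therefore bounded and decays exponentially on the scale $R_p$. It is also real and radial, with $\int\chi\,d^2r=1$. We use only these properties.

Resonance occurs at $1/\lambda=-\|\chi\|^2/k_F^2$. Define $D=\partial_x-i\partial_y$ and $z=x-iy$. Let $\Pi_{ij}$ project the relative coordinate of atoms $i$ and $j$ onto $\chi$, at fixed center of mass $\mathbf R_{ij}$. At resonance the interaction is $-D_{\rm rel}^\dagger\Pi_{ij}D_{\rm rel}$, with $D_{\rm rel}=(D_i-D_j)/2$.

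For antisymmetric $\Psi$, the function $(D_i+D_j)\Psi$ is odd in $\mathbf r_{ij}$, so $\Pi_{ij}$ annihilates it. Hence

$$\langle\Psi|H|\Psi\rangle=\frac12\sum_i\Big[\|D_i\Psi\|^2-\sum_{j\ne i}\|\Pi_{ij}D_i\Psi\|^2\Big].\tag{7}$$

The zero-energy two-body solution is

$$u(\mathbf r)=\frac1z\int_{r'<r}\chi(r')\,d^2r',\qquad Du=2\pi\chi.\tag{8}$$

It behaves as $1/z$ outside the range of the interaction.

### A. Low-energy Hamiltonian

At momenta below $\Lambda\ll1/R_p$ we introduce an atom field $\psi$ and a dimer field $\phi$. The Galilean-invariant Hamiltonian with all relevant and marginal operators [9,10] can be arranged as

$$H=\int d^2r\Big[\tfrac12Q^\dagger Q+\tfrac14|\nabla\phi|^2+\nu\,\phi^\dagger\phi+U_3\,\phi^\dagger\psi^\dagger\psi\phi+U_4\,\phi^{\dagger2}\phi^2\Big],\tag{9}$$

with $Q=D\psi+2g\,\psi^\dagger\phi$.

Normal ordering $\frac12Q^\dagger Q$ gives the atomic kinetic energy, the conversion term $g(\phi^\dagger\psi D\psi+{\rm h.c.})$, a detuning $g^2\Lambda^2/2\pi$, and a contact term $-2g^2\phi^\dagger\psi^\dagger\psi\phi$. The conventional atom-dimer coupling is thus $v_3=U_3-2g^2$.

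The phase shift obeys $k^2\cot\delta_p=-1/a_p+(2k^2/\pi)\ln(kR_p)$, where $a_p$ is the scattering area, and $T^{-1}=-(\cot\delta_p-i)/4$ [7]. Matching this to the tree amplitude $T=2g^2k^2/(k^2-\nu)$ at $k\sim\Lambda$ gives

$$g^2=\frac\pi s,\qquad \nu=-\frac{\pi}{2sa_p},\qquad s=\ln\frac1{\Lambda R_p}.\tag{10}$$

The theory is therefore weakly coupled at large $s$.

The point $\nu=U_3=U_4=0$ is special. There $H$ is a sum of squares. It annihilates a uniform coherent state of dimers multiplied by the BCS state with pair function $-g\phi/(\pi z)$, for every value of $\phi$. The energy then vanishes at every density.

This pair function is that of the Pfaffian state [2,14]. Zero-energy Pfaffian states are known in the reduced $p+ip$ pairing model [15], and a mean-field version of $Q$ was used to build parent Hamiltonians in Ref. [16]. We show next that the resonant gas flows toward this point, but extremely slowly.

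## III. Zero temperature theory

### A. Analytic solution of the flow equations

At resonance the one-loop equations are

$$\frac{dg^2}{ds}=-\frac{g^4}{\pi},\qquad \frac{dU_3}{ds}=-\frac{g^2U_3}{\pi}-\frac{2U_3^2}{3\pi},\qquad \frac{dU_4}{ds}=\frac2\pi\left(g^2U_3-g^2U_4-U_4^2\right).\tag{11}$$

They are derived in Appendix A and correspond to the gauge-field-free part of Nishida's anyon calculation [9].

Write $U_3=g^2X$, $U_4=g^2W/2$ and $\tau=\ln s$. Each further loop costs a factor $g^2=\pi/s$, so

$$\frac{dX}{d\tau}=-\frac23X^2+O(1/s),\qquad \frac{dW}{d\tau}=4X-W-W^2+O(1/s).\tag{12}$$

As a check, fixing $v_3=0$ (that is, $X=2$) and dropping the dimer loop $W^2$ gives $W\to8$. In Eq. (2) this reproduces the mean-field result $A=1$. The neglected terms are of the same order as those kept, which is why that result is uncontrolled.

The right-hand side of the first equation has a double zero. Its solution is

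$$X=\frac{3}{2t},\qquad t=\ln\frac{s}{s_*}.\tag{13}$$

Substituting $W=y'/y$ makes the second equation linear:

$$t\,y''+t\,y'-6y=0.\tag{14}$$

For a power series $y=\sum_kc_kt^k$, this requires $k(k+1)c_{k+1}=(6-k)c_k$. The series terminates at $k=6$ and gives the polynomial $Y$ of Eq. (3).

A second solution is $y_2=Y\int_t^\infty e^{-t'}Y(t')^{-2}dt'\sim e^{-t}t^{-6}$. An admixture of $y_2$ changes $W$ by $O(1/s)$, so the initial value of $U_4$ is forgotten.

The higher loops in Eq. (12) are $O(e^{-t})$. In the first equation they give $(1/X)'=2/3+O(t^2e^{-t})$. This only redefines $s_*$, and leaves $X=3/(2t)+O(e^{-t})$. A deviation of $W$ from $Y'/Y$ then obeys, to linear order, $\delta W'=-(1+2W)\,\delta W+O(e^{-t})$. Consequently

$$W=\frac{Y'(t)}{Y(t)}+O\!\left(\frac{\ln s}{s}\right),\qquad \frac{Y'}{Y}=\frac6t-\frac{30}{t^2}+\frac{300}{t^3}+\cdots.\tag{15}$$

The strongly coupled region $s\sim1$ thus enters only through $s_*$. We exclude two fine-tuned trajectories. One is $X\equiv0$, on which the $1/L$ term of the energy vanishes altogether. The other is $y=y_2$, which is a four-body resonance.

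### B. Equation of state

We stop the flow at $\Lambda=k_F$, where $s=L$. At tree level all atoms are bound into condensed dimers, with $|\phi|^2=n/2$. The energy density is

$$\epsilon=\frac{U_4n^2}{4}=\frac{\pi n^2W}{8L}.\tag{16}$$

Dividing by the ideal-gas value $\pi n^2$ gives the leading term of Eq. (2).

It remains to estimate the modes below $k_F$. The fermionic quasiparticles have energy

$$E_k=\sqrt{\zeta_k^2+4g^2|\phi|^2k^2},\qquad \zeta_k=\frac{k^2}2-\mu+v_3|\phi|^2.\tag{17}$$

For $U_3=\mu=0$ this is $E_k=k^2/2+2g^2|\phi|^2$, and the zero-point energy cancels the detuning $g^2\Lambda^2|\phi|^2/2\pi$ exactly. The spectrum has a gap $g^2n$. It stays gapped at large $t$, because $\mu$ and $U_3|\phi|^2$ are smaller by a factor $1/t$.

The fermions therefore have the infrared scale $g^2n$, and the dimers have the scale $g^2Wn$. Both lie below $\varepsilon_F$ only by a factor of order $L$, up to powers of $\ln L$. The remaining logarithms are thus $O(\ln L)$.

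It follows that the density of unbound atoms and the dimer depletion are $O(g^2n\ln L)$. The one-loop energy is $O(g^4n^2\ln L)$. Each higher loop brings another factor $g^2$, times powers of $\ln L$. Together with Eq. (15), this gives the remainder in Eq. (2).

The remainder depends on the density only through the running couplings at $\Lambda=k_F$. By Eq. (12), differentiating it with respect to $L$ gives one more factor $1/L$. We use this fact in Secs. IV and V.

If the short-range interaction supports bound clusters, Eq. (2) describes the metastable gas branch, as is usual for dilute gases.

### C. Variational bound

The law (4) can be tested directly on the microscopic Hamiltonian. Define the hyperradius of three atoms by $\rho_{ijk}^2=(r_{ij}^2+r_{jk}^2+r_{ki}^2)/3$.

**Theorem.** *Let $\chi$ be real, radial, bounded and exponentially decaying, with $\int\chi=1$. The ground-state energy of the resonant Hamiltonian (7) in the thermodynamic limit satisfies*

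$$\limsup_{L\to\infty}\;L\ln L\;\xi\le\frac34.\tag{18}$$

*The bound still holds if a repulsive three-body potential of finite range, including a hard core, is added. If $\chi$ vanishes for $r>a$ and a hard core excludes $\rho_{ijk}<2a$, then also $\xi\ge0$.*

The proof is in Appendix B. The trial state is a Pfaffian multiplied by a factor $f$ that keeps three atoms apart.

The origin of the double logarithm is simple. A pair seen at scale $s=\ln(\rho/R_p)$ has weight proportional to $s$, so the factor $f$ costs $\int s\,(df/ds)^2ds$. This is the energy of a two-dimensional radial problem in the variable $s$. Its minimum, with $f$ rising from 0 at small $s$ to 1 at $s\sim L$, is $1/\ln L$ to leading order.

The proof uses no flow equation. The agreement of its coefficient $3/4$ with Eq. (4) is therefore an independent check on Eq. (11).

### D. Super-Efimov trimers

Suppose that the $l=+1$ and $l=-1$ channels are both resonant. An atom can then also flip the chirality of the dimer. In our notation, the three-body equation of Ref. [10] reads $dX/d\tau=-\frac23(X^2+4)$. Its solution has infinitely many poles, which are the super-Efimov trimers. With one channel the term $4$ is absent. Equation (13) has a single pole, and there is no infinite tower.

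This distinction matters for the stability question raised in Refs. [11,12]. Reference [12] writes a one-channel Hamiltonian, but uses the three-body flow of Ref. [10]. Its droplets should therefore be attributed to the case of two degenerate channels.

Indeed, in the one-channel Hamiltonian, vanishing bare three- and four-body couplings mean $U_3=2g^2$ and $U_4=0$. With the cutoff placed on the atomic momenta, Eq. (9) then gives $H\ge0$ at resonance for any $g$. That model has no self-bound state for any number of atoms.

## IV. Results and discussions

### A. Tan's $p$-wave contacts

The contacts are defined by $\partial E/\partial a_p^{-1}=-\pi C_a/2$ and $\partial E/\partial\ln R_p=C_R$ [6].

The detuning in Eq. (10) changes the energy by $\nu N/2$ at first order. For $C_R$ we differentiate Eq. (2) at fixed $s_*$, which corresponds to varying $k_0$ at fixed $m$. At resonance this gives

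$$\frac{C_a}{N}=\frac1{2L}+O\!\left(\frac{\ln L}{L^2}\right),\qquad \frac{C_R}{Nk_F^2}=\frac{W-W'}{32L^2}+O\!\left(\frac{\ln L}{L^3}\right).\tag{19}$$

The leading term of $C_a$ is fixed by two-body physics. In contrast, $C_R/(Nk_F^2)\to3/(16L^2\ln L)$, which is parametrically smaller than the value $A/(4L^2)$ implied by Eq. (1).

### B. Breathing mode frequency

Consider a large cloud in an isotropic harmonic trap, described by superfluid hydrodynamics. Let $I=\int r^2n\,d^2r$, and let $P(n)$ be the pressure. Under the scaling motion [17] $n(\mathbf r)\to b^{-2}n(\mathbf r/b)$, the kinetic energy is $I\dot b^2/2$. The remaining energy is

$$\mathcal E(b)=b^2\int\epsilon(n/b^2)\,d^2r+\tfrac12\omega_0^2b^2I.$$

Equilibrium, $\mathcal E'(1)=0$, gives $\omega_0^2I=2\int P\,d^2r$. The curvature is $\mathcal E''(1)=4\int n\,\partial_nP\,d^2r$. Therefore

$$\omega_B^2=2\omega_0^2\,\frac{\int n\,\partial_nP\,d^2r}{\int P\,d^2r}.\tag{20}$$

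This is a Rayleigh quotient, and the scaling motion is the exact mode when $P\propto n^2$. If $n\,\partial_nP=(2+\eta)P$ with small $\eta$, the error in Eq. (20) is thus of order $\eta^2$. To first order,

$$\delta\omega_B=\tfrac12\omega_0\,\bar\eta,\tag{21}$$

where $\bar\eta$ is the pressure-weighted average of $\eta$. No polytropic form has been assumed.

As a first application, take the BEC side, with binding energy $\kappa^2$ and $k_F\lesssim\kappa\ll1/R_p$. The flow (11) holds down to $\Lambda\sim\kappa$. Put $L_\kappa=-\ln(\kappa R_p)$ and $W_\kappa=W(\ln(L_\kappa/s_*))$. The dimer-dimer coupling at this scale is

$$g_B=2U_4\simeq\frac{\pi W_\kappa}{L_\kappa}\;\to\;\frac{6\pi}{L_\kappa\ln L_\kappa},\tag{22}$$

in place of the mean-field value $8\pi/L_\kappa$ [7].

Below $\kappa$ the atoms decouple, and only $dU_4/ds=-2U_4^2/\pi$ remains. We integrate this down to $k_F$ and use Eqs. (16) and (21). At leading order, the many-body energy and the shift are

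$$\xi_{MB}\simeq\frac{1}{8\,[L_\kappa/W_\kappa+\ln(\kappa/k_F)]},\qquad \delta\omega_B\simeq2\omega_0\,\xi_{MB}.\tag{23}$$

## V. Frequency shift in the resonance limit

### A. Chemical potential

Since $dL/d\ln n=-1/2$, we have $\mu/\varepsilon_F=\xi-\frac14d\xi/dL$. Hence

$$\frac{\mu}{\varepsilon_F}=\frac{W(t)}{8L}+O\!\left(\frac{\ln L}{L^2}\right).\tag{24}$$

A law $\mu\simeq A\varepsilon_F/L$ would integrate to $\xi\simeq A/L$. For any $A>0$ this violates the bound (18). Neither the mean-field nor the GPF form in Eq. (1) can therefore be the small-range limit of the ground state.

The constant $A$ is replaced by the function $W/8$. Table I shows how slowly it varies, so over a limited range of $L$ it is easily mistaken for a constant.

**Table I.** Values of the closed-form expressions in Eqs. (3) and (5).

| $t$ | 1 | 3 | 6 | 10 | $\infty$ |
|---|---|---|---|---|---|
| $W/8$ | 0.286 | 0.135 | 0.082 | 0.055 | 0 |
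| $2+W-6/(tW)$ | 1.67 | 1.23 | 1.13 | 1.08 | 1 |

### B. Frequency shift

The pressure is $P=\pi n^2(\xi-\frac12d\xi/dL)$. Using Eq. (2), we find

$$\eta=\frac1{2L}\left(1-\frac{W'}{W}\right)+O\!\left(\frac{\ln^2L}{L^2}\right).\tag{25}$$

Across the cloud, $L$ differs from its central value by $\frac12\ln[n(0)/n(r)]$. This difference has a finite pressure-weighted mean, so it changes $\bar\eta$ only by $O(L^{-2})$. We may therefore evaluate $L$ at the trap center. Inserting $W'=6/t-W-W^2$ into Eqs. (25) and (21) gives Eq. (5).

At large $t$, the result expands as

$$\delta\omega_B\simeq\frac{\omega_0}{4L}\left[1+\frac1t-\frac5{t^2}+\cdots\right].\tag{26}$$

The first term confirms the shift found by Hu and Liu. It survives the change in the equation of state because it depends only on the power of $L$ in $\xi$.

The corrections are different. In place of the bracket, Ref. [7] has $1+(2L)^{-1}\ln(e/2L)$ in mean-field theory and $1+1/(2L)$ in GPF theory. The true correction is of order $1/\ln L$, which is parametrically larger than both. Equation (5) sums it to all orders.

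The correction is always upward for $t>0$. To see this, note that $Y=120\,t\,\mathcal L_5^{(1)}(-t)$, where $\mathcal L_5^{(1)}$ is an associated Laguerre polynomial. The six zeros $-t_j$ of $Y$ are thus real and nonpositive. Then $W=\sum_j(t+t_j)^{-1}$ is positive and decreasing for $t>0$, and $1-W'/W>1$.

The same monotonicity removes the three-body parameter from the prediction. A measurement of $\mu$ fixes $t$ through Eq. (24), and Eq. (5) then gives the frequency with no free parameter.

## VI. Conclusions and outlooks

We have obtained the equation of state of the resonant chiral $p$-wave gas through order $1/L$, with its full dependence on $\ln L$. The energy vanishes as $3E_0/(4L\ln L)$, faster than mean-field and GPF theories predict. The upper bound with this coefficient is a theorem for the microscopic Hamiltonian. The same solution gives the two contacts, the dimer-dimer coupling and the complete $1/L$ shift of the breathing mode.

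The expansion requires $L\gg1$, and we make no claim about its accuracy at the values $L\approx2$–$3$ used in most figures of Ref. [7]. It applies when a single chiral channel is resonant. Computing $s_*$ for a given potential is a three-body problem that we have not solved. A rigorous lower bound matching Eq. (18) also remains open.

## Appendix A: One-loop flow equations

We integrate over the shell $\Lambda e^{-ds}<q<\Lambda$, for which $\int_{\mathbf q}q^{-2}=ds/2\pi$, where $\int_{\mathbf q}=\int d^2q/(2\pi)^2$. Power-law terms are absorbed in maintaining $\nu=0$.

**Dimer propagator.** A dimer converts into two atoms of relative momentum $\mathbf q$ with an amplitude of modulus $2gq$. Its self-energy is

$$\frac12\int_{\mathbf q}\frac{4g^2q^2}{\omega-p^2/4-q^2}={\rm const}-\Big(\omega-\frac{p^2}4\Big)\frac{g^2ds}{\pi}.$$

Restoring the normalization of $\phi$ multiplies each factor $\phi^\dagger\phi$ by $1-g^2ds/\pi$. The atom propagator and the conversion vertex have no loop corrections in vacuum. This gives the first of Eqs. (11).

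**Atom-dimer coupling.** An atom and a dimer at rest can scatter to momenta $\mathbf q$ and $-\mathbf q$ through $v_3$ or through exchange. In the exchange process, the dimer breaks up with amplitude $2gqe^{i\varphi_{\mathbf q}}$ and energy denominator $-q^2$. One fragment then joins the atom at rest with amplitude $gqe^{-i\varphi_{\mathbf q}}$. Including the fermionic minus sign, exchange contributes $+2g^2$.

The total amplitude is therefore $v_3+2g^2=U_3$, and the intermediate state has energy $3q^2/4$. Second-order perturbation theory and the rescaling of $\phi$ give

$$\frac{dv_3}{ds}=-\frac{2U_3^2}{3\pi}-\frac{g^2v_3}{\pi}.$$

Adding $d(2g^2)/ds=-2g^4/\pi$ gives the second of Eqs. (11).

**Dimer-dimer coupling.** In a uniform background $\phi$, the fermions contribute $\frac12\int_{\mathbf q}(\zeta_q-E_q)$, with $\zeta_q$ and $E_q$ from Eq. (17) at $\mu=0$. The $|\phi|^4$ term is

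$$|\phi|^4\int_{\mathbf q}\frac{4g^2v_3+8g^4}{q^2}=\frac2\pi g^2U_3|\phi|^4ds.$$

The dimer fluctuations contribute the Bogoliubov term

$$-\int_{\mathbf q}\frac{(2U_4|\phi|^2)^2}{q^2}=-\frac2\pi U_4^2|\phi|^4ds.$$

The rescaling of $\phi$ adds $-2g^2U_4\,ds/\pi$ to $U_4$. The sum is the third of Eqs. (11).

## Appendix B: Proof of the variational bound

We set $R_p=1$, so that $n=e^{-2L}/4\pi$. The symbols $C$ and $c$ denote positive constants independent of $L$.

### 1. A sum of squares

Suppose first that $\chi$ vanishes for $r>a$. Fix $i$. Let $B_j$, for $j\ne i$, be functions with disjoint supports that satisfy $\Pi_{ij}B_j=B_j$. Since

$$\|\Pi_{ij}D_i\Psi\|^2\ge2\,{\rm Re}\langle B_j,D_i\Psi\rangle-\|B_j\|^2,$$

we have

$$\|D_i\Psi\|^2-\sum_j\|\Pi_{ij}D_i\Psi\|^2\le\Big\|D_i\Psi-\sum_jB_j\Big\|^2.\tag{B1}$$

Now suppose that $\Psi$ vanishes whenever some $\rho_{ijk}<2a$. We have $\rho_{ijk}^2=r_{ij}^2/2+\frac23|\mathbf x_k-\mathbf R_{ij}|^2$. So on the support of $\Pi_{ij}D_i\Psi$, atom $j$ is within $a$ of atom $i$, and every other atom is farther than $a$ from it.

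The functions $B_j=\Pi_{ij}D_i\Psi$ therefore have disjoint supports, and they give equality in Eq. (B1). Hence $H\ge0$, which is the last claim of the theorem.

For a general $\chi$, we truncate at $a=L^2$ and restore $\int\chi=1$. We use the truncated $\chi$, and its $u$, until step 5. Uniformly in $L$, we have $|u|\le C\min(1,1/r)$ and

$$\int_{r<\varrho}|u|^2d^2r=2\pi\ln\varrho+O(1)\qquad(\varrho\ge1).\tag{B2}$$

### 2. Trial state

Fix a small $\delta>0$. Choose a smooth function $0\le h_0\le1$, compactly supported inside the unit square, with $\int h_0^4\ge1-\delta$. Set

$$\ell^2=\frac{L^{3/2}}{n},\qquad h(\mathbf x)=h_0(\mathbf x/\ell),\qquad n_0=(1+2\delta)n,\qquad \alpha^2=\frac{n_0}{2\pi L}.$$

Let $K(\mathbf x,\mathbf y)=\alpha\,h(\mathbf x)h(\mathbf y)\,u(\mathbf x-\mathbf y)$. Let $\Phi$ be the normalized Fock-space state proportional to $\exp(\frac12\iint K\psi^\dagger\psi^\dagger)|0\rangle$.

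Put $s_1=3\ln L$, $s_2=L/2$ and $\Theta=\ln(s_2/s_1)=(1+o(1))\ln L$. Define

$$f(\rho)=\frac1\Theta\ln\frac{\ln\rho}{s_1}\qquad(s_1\le\ln\rho\le s_2),$$

with $f=0$ below this interval and $f=1$ above it. The trial state is

$$\Psi=F\Phi,\qquad F=\min_{i<j<k}f(\rho_{ijk}),$$

with $F=1$ for fewer than three atoms. Letting only the closest particles determine a correlation factor follows an idea of Dyson [18]. The state vanishes whenever some $\rho_{ijk}<L^3$, so a three-body potential of finite range contributes nothing.

### 3. Densities and normalization

Write $K_{\mathbf x}=K(\mathbf x,\cdot)$ and $\psi^\dagger(v)=\int v\,\psi^\dagger$. We use two facts:

$$\psi(\mathbf x)\Phi=\psi^\dagger(K_{\mathbf x})\Phi,\qquad \|\psi^\dagger(v)\|=\|v\|.$$

Because $\ln\ell=L+O(\ln L)$, Eq. (B2) gives

$$\alpha^2\sup_{\mathbf x\in{\rm box}}\|h\,u(\mathbf x-\cdot)\|^2\le n_1,\qquad n_1=n_0(1+o(1)).$$

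The one-body density of $\Phi$ is thus at most $n_1$. Anticommuting three annihilation operators through to $\Phi$ bounds the three-body density:

$$\|\psi(\mathbf x_1)\psi(\mathbf x_2)\psi(\mathbf x_3)\Phi\|\le\alpha\sqrt{n_1}\,\big(|u_{12}|+|u_{23}|+|u_{31}|\big)+n_1^{3/2}.\tag{B3}$$

We square this and integrate over a shell of hyperradius $\rho\le e^{s_2}$. The center of mass gives at most a factor $\ell^2$. With $\mathbf r=\mathbf r_{12}$ and $\mathbf y=\mathbf x_3-\mathbf R_{12}$, we have $d^2y=3\pi\rho\,d\rho$ at fixed $\mathbf r$. The terms are as follows.

- Each diagonal term $|u_{12}|^2$ gives $6\pi^2[\ln\rho+O(1)]\rho\,d\rho$, by Eq. (B2).
- Each cross term $|u_{12}||u_{31}|$ gives at most $C\rho\,d\rho$, because $1/(r_{12}r_{31})$ is integrable on the unit hypersphere.
- The terms containing $n_1^{3/2}$ are smaller still, because $n_1\rho/\alpha\le C\sqrt L\,e^{-L/2}$.

There are three diagonal terms, and we divide by $3!$ to count unordered triples. The mean number of triples in the shell therefore obeys

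$$d\mathcal N_3\le3\pi^2\alpha^2n_1\ell^2\,(\ln_+\rho+C)\,\rho\,d\rho,\tag{B4}$$

where $\ln_+\rho=\max(\ln\rho,0)$. Integrating up to $e^{s_2}$ shows that $F\neq1$ has probability $p\le CL^{3/2}e^{-L}$. In particular, $\|\Psi\|^2\ge1-p$.

The mean particle number of $\Phi$ satisfies

$$\langle N\rangle_\Phi={\rm Tr}\frac{KK^\dagger}{1+KK^\dagger}\ge{\rm Tr}\,KK^\dagger-{\rm Tr}(KK^\dagger)^2.$$

The first trace is $n_0\ell^2[\int h_0^4+o(1)]$, which is of order $L^{3/2}$. The kernel of $KK^\dagger$ is at most $C\alpha^2\ln(C\ell/|\mathbf x-\mathbf y|)$, so the second trace is at most $C\alpha^4\ell^4=O(L)$.

Since $\Phi$ is a Gaussian state, $\langle N^2\rangle_\Phi=O(L^3)$. The factor $F$ lowers the mean number by at most $(p\langle N^2\rangle_\Phi)^{1/2}$. Hence the normalized trial state has $\langle N\rangle\ge n\ell^2$ for large $L$.

### 4. Energy

In each particle-number sector $\Phi$ is a Pfaffian. Expanding along row $i$ gives $\Phi=\sum_j\pm K(\mathbf x_i,\mathbf x_j)\Phi^{(ij)}$, where $\Phi^{(ij)}$ does not depend on $\mathbf x_i$ or $\mathbf x_j$.

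Let $F_0$ be the value of $F$ when both $\mathbf x_i$ and $\mathbf x_j$ are moved to $\mathbf R=\mathbf R_{ij}$. In Eq. (B1) we choose

$$B_j=\pm2\pi\alpha\,\chi(r_{ij})\,h(\mathbf R)^2F_0\,\Phi^{(ij)}.$$

These functions satisfy $\Pi_{ij}B_j=B_j$. Their supports are disjoint, because $F_0$ vanishes if a third atom is within $L^3$ of $\mathbf R$. Using $Du=2\pi\chi$, we obtain $D_i\Psi-\sum_jB_j=G_1+G_2+G_3$, where

$$G_1=\Phi\,D_iF,$$

$$G_2=\alpha F\,(Dh)(\mathbf x_i)\sum_j\pm h(\mathbf x_j)\,u_{ij}\,\Phi^{(ij)},$$

$$G_3=2\pi\alpha\sum_j\pm\chi(r_{ij})\big[h(\mathbf x_i)h(\mathbf x_j)F-h(\mathbf R)^2F_0\big]\Phi^{(ij)}.$$

Below, squared norms include the sum over $i$ and over particle number.

*First term.* The function $F$ is real, so $|D_iF|=|\nabla_iF|$. Almost everywhere, $\sum_i|\nabla_iF|^2=f'(\rho)^2$ for the smallest hyperradius $\rho$. Equation (B4) then gives

$$\|G_1\|^2\le\int f'^2\,d\mathcal N_3\le3\pi^2\alpha^2n_1\ell^2\int_{s_1}^{s_2}\frac{s+C}{s^2\Theta^2}\,ds=\frac{3\pi^2\alpha^2n_1\ell^2}{\Theta}\,(1+o(1)).\tag{B5}$$

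This is of order $n\sqrt L/\ln L$.

*Second term.* Apart from the factor $F\le1$, this is the state $\alpha\,Dh(\mathbf x)\,\psi^\dagger\big(h\,u(\mathbf x-\cdot)\big)\Phi$. Thus $\|G_2\|^2\le n_1\int|\nabla h|^2=O(n)$, which is negligible compared with Eq. (B5).

*Third term.* The summands have disjoint supports, so

$$\|G_3\|^2=(2\pi\alpha)^2\int d^2R\,d^2r\,\chi(r)^2\,\big\langle[\,\cdots]^2\big\rangle_\Phi,$$

where the average is over the other atoms. The bracket is at most $Cr/\ell+|F-F_0|$ in modulus, and it vanishes unless $\mathbf R$ is in the box.

To bound $|F-F_0|$, shrink $\mathbf r$ to zero along a straight line. The factor $F$ changes only while the smallest triple contains $i$ or $j$ and has hyperradius $\rho\in[e^{s_1},e^{s_2}]$. Let $k\ne i,j$ be a member of that triple, and put $d_k=|\mathbf x_k-\mathbf R|$. Membership gives $d_k\le2\rho$. Minimality gives $\rho_{ijk}\ge\rho$, and hence $d_k\ge\rho$. Therefore

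$$|F-F_0|^2\le Cr^2\sum_{k:\,d_k\ge e^{s_1}}\frac1{(\Theta\,d_k\ln d_k)^2}.$$

The one-body density is at most $n_1$, so the mean of the sum is at most $2\pi n_1/(\Theta^2s_1)$. Since $\int r^2\chi^2d^2r\le C$, we get

$$\|G_3\|^2\le C\alpha^2\left[1+\frac{n_1\ell^2}{\Theta^2s_1}\right],$$

which is also negligible compared with Eq. (B5).

Equations (7) and (B1), with the triangle inequality, now give

$$\frac{\langle\Psi|H|\Psi\rangle}{\ell^2\|\Psi\|^2}\le\frac{3\pi n_0^2}{4L\ln L}\,(1+o(1)).\tag{B6}$$

### 5. Removing the truncation and the box

Restoring the full $\chi$ changes each $\Pi_{ij}$ by at most $Ce^{-cL^2}$ in operator norm. The energy therefore changes by at most $Ce^{-cL^2}$ times the expectation value of $N$ multiplied by the kinetic energy.

That expectation value is bounded by a power of $L$. This follows from $|\nabla F|\le1$, from $D\psi(\mathbf x)\Phi=\psi^\dagger(D_{\mathbf x}K_{\mathbf x})\Phi$, and from $\int\|D_{\mathbf x}K_{\mathbf x}\|^2d^2x\le C(n+\alpha^2\ell^2)$. The change is thus negligible compared with Eq. (B5), which is of order $e^{-2L}$ up to powers of $L$.

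Finally, we tile the plane with boxes. In each box we place a fixed-number component of $\Psi$, using each component in proportion to its weight. We leave enough boxes empty to make the density exactly $n$.

Each box has a definite particle number, so the interaction energy splits into pairs within one box and pairs in different boxes. The latter part is nonpositive, because the interaction is a negative operator. The right-hand side of Eq. (B6) therefore bounds the energy density in the thermodynamic limit.

Dividing by $\pi n^2$ gives $\limsup L\ln L\,\xi\le\frac34(1+2\delta)^2$. Letting $\delta\to0$ proves Eq. (18). ∎
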